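\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HxR}{\HH^2\times\RR}
\newcommand{\del}{\partial}
\newcommand{\Gbound}{\partial_g}
\DeclareMathOperator{\Hess}{Hess}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{exem}[theo]{Example}
\numberwithin{equation}{section}

\title[Oscillations of minimal surfaces in $\HxR$]{A short proof of the
oscillation theorem for minimal surfaces in $\HxR$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kloeckner and Mazzeo showed that a properly embedded minimal surface in $\HxR$
which reaches some slope above a point of $\del\HH^2$ also reaches every
smaller slope above that point. We prove this by applying the second derivative
test to one explicit function. No comparison minimal surface is needed. The
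argument also covers immersed surfaces and infinite slopes.
\end{abstract}

\maketitle

\section{Introduction}

The asymptotic Plateau problem in $\HxR$ goes back to Nelli and Rosenberg
\cite{NR}. It has mostly been studied in the product compactification, see for
instance \cite{SET,Cos}. Kloeckner and Mazzeo \cite{KM} considered it in the
geodesic compactification as well. There the boundary is a sphere, swept out by
the Weyl chambers, which are segments running from an equator to two poles.
Their main result in this setting, the oscillation theorem
\cite[Theorem~5.1]{KM}, says that if the boundary of a properly embedded minimal
surface contains an interior point of a chamber, then it contains the whole
segment from that point to the equator. They deduce that very few curves on this
sphere bound minimal surfaces.

The proof in \cite{KM} rests on the tall rectangles, a family of minimal
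surfaces found by Hauswirth \cite{Hau} and by Sa Earp and Toubiana \cite{SET},
whose profiles are given by elliptic integrals. One needs their existence, their
boundaries at infinity, and the way they escape as their height decreases to
$\pi$. One then slides them vertically to a first point of contact and applies
the tangency principle. This is done once for the equatorial point and again for
the intermediate points. Nieto Cacais and Telichevesky \cite{NT} later treated
surfaces of constant mean curvature, using the analogues of the tall rectangles
as barriers.

Our proof, given with Theorem~\ref{theo:main}, replaces all of this by the
function
\[
f=\rho-\tfrac14(t-a)^2,
\]
where $\rho$ is the signed distance to a geodesic of $\HH^2$, $t$ is the height
and $a$ is a constant. A two-line computation shows that $f$ has no local
maximum on a minimal surface in the region $\rho\geq1$. We maximize $f$ over a
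part of the surface lying above a cone. The maximum must then lie on the cone,
and this is the point we are looking for. Beyond calculus, we use only the
formula for the Laplacian of a function restricted to a surface.

The wording of the theorem in the arXiv version of \cite{KM} needs one
correction, since a pole can occur as an extra isolated point of the
intersection with a chamber. We prove the corrected statement, and show in
Example~\ref{exem:pole} that the correction is necessary. The last section,
which is not needed for the theorem, extends the argument to higher dimensions
and to bounded mean curvature.

Two ideas are borrowed. Cutting the surface along a cone, and testing the upper
part against something invariant under hyperbolic translations, comes from
\cite{KM}. Subtracting a penalty from a distance function and examining the
Hessian at a maximum is the classical method of Omori \cite{Omo}. Versions of it
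give mean curvature estimates for submanifolds of products which lie in a
cylinder \cite{ABD} or a horocylinder \cite{BLPS}. Our contribution is the
choice of $f$ and the resulting direct argument.

\section{The geodesic compactification}

We collect here the notation and the standard formulas used in the proof.

\subsection{Notation}

Points of $X=\HxR$ are written $(z,t)$. We fix an origin $o\in\HH^2$ and put
$|z|=d_{\HH^2}(o,z)$. Surfaces are smooth and without boundary, and need not be
connected. Functions on $X$ are regarded as functions on an immersed surface by
composition with the immersion.

\subsection{Weyl chambers}

The geodesic boundary $\Gbound X$ is the sphere of directions of the rays
issuing from $(o,0)$. The two vertical rays give the \emph{poles} $p^\pm$. Any
other ray is of the form $s\mapsto(c(s),rs)$, where $c$ is the unit speed ray
from $o$ to some $q\in\del\HH^2$ and $r\in\RR$ is the \emph{slope}. We denote
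its endpoint by $(q,r)$. A sequence converges to this point when it diverges and
its directions seen from $(o,0)$ converge to that of the ray, that is,
\begin{equation}\label{eq:conv}
(z_n,t_n)\to(q,r)\quad\Longleftrightarrow\quad
z_n\to q\ \text{ and }\ t_n/|z_n|\to r .
\end{equation}
We identify $q$ with the equatorial point $(q,0)$ and set $(q,\pm\infty)=p^\pm$.
The \emph{Weyl chambers} are the segments
\[
W^\pm(q)=\{(q,\pm r):0\leq r\leq\infty\}.
\]
For a surface $\Sigma$, we write $\Gbound\Sigma$ for the set of its limit points
in $\Gbound X$. This set is closed.

\subsection{Half-planes}

By a \emph{half-plane at $q$} we mean a closed half-plane $P\subset\HH^2$ which
does not contain $o$ and whose ideal arc has $q$ in its interior. In the disk
model, such half-planes can be taken to shrink to $q$. Let $\rho$ be the signed
distance to the geodesic $\del P$, positive inside $P$. Then
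\begin{equation}\label{eq:rho}
\rho(z)\leq|z|\ \text{ for } z\in P,
\qquad\text{and}\qquad
\rho(z)\to+\infty\ \text{ as } z\to q .
\end{equation}
Indeed, the segment from $z\in P$ to $o$ crosses $\del P$, and a ball of fixed
radius about $z$ lies in $P$ once $z$ is close enough to $q$.

In Fermi coordinates along $\del P$, the metric of $X$ is
$d\rho^2+\cosh^2\!\rho\,d\theta^2+dt^2$. Let $e=\del_\theta/\cosh\rho$ be the
horizontal unit vector tangent to the curves equidistant from $\del P$. Then
\begin{equation}\label{eq:hess}
\Hess\rho\,(u,u)=\tanh\rho\;\langle u,e\rangle^2,\qquad \Hess t=0 .
\end{equation}

Finally, if $\Sigma$ is an immersed submanifold, $(e_i)$ an orthonormal basis of
its tangent space and $\vec H$ the trace of its second fundamental form, then
every smooth function $f$ on the ambient space satisfies
\begin{equation}\label{eq:lap}
\Delta_\Sigma f=\sum_i\Hess f(e_i,e_i)+\langle\vec H,\nabla f\rangle .
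\end{equation}
Here $\nabla$ and $\Hess$ are those of the ambient space. Minimality means that
$\vec H=0$.

\section{Minimal surfaces at the geodesic boundary}

\subsection{The oscillation theorem}

\begin{theo}\label{theo:main}
Let $\Sigma$ be a properly immersed minimal surface in $\HxR$, and let
$q\in\del\HH^2$.
\begin{enumerate}
\item[(i)] Suppose that $\Sigma$ contains points $(z_n,t_n)$ with $z_n\to q$ and
$t_n/|z_n|\to r_0\in[-\infty,+\infty]$. Then $(q,r)\in\Gbound\Sigma$ for every
$r$ in the closed interval between $0$ and $r_0$.
\item[(ii)] The set $\Gbound\Sigma\cap W^\pm(q)$ equals $J$ or
$J\cup\{p^\pm\}$, where $J$ is either empty or a closed interval of $W^\pm(q)$
containing $q$.
\end{enumerate}
\end{theo}

For embedded surfaces, part (ii) is \cite[Theorem~5.1]{KM}, with the possible
extra pole made explicit. Part (i) says slightly more, because $r_0$ may be
infinite: if $\Sigma$ approaches a pole along a sequence whose projections tend
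to $q$, then its boundary contains the entire chamber joining $q$ to that pole.

\begin{proof}
By the symmetry $t\mapsto-t$, we may assume $r_0\geq0$ in (i) and consider only
$W^+(q)$ in (ii).

(i) The case $r_0=0$ is \eqref{eq:conv}. Otherwise, as $\Gbound\Sigma$ is
closed, it suffices to treat $0<r<r_0$. Let $P$ be any half-plane at $q$. We
shall find a point of $\Sigma$ with $z\in P$ and $t=r|z|$. Letting $P$ shrink to
$q$ then gives $(q,r)\in\Gbound\Sigma$, by \eqref{eq:conv}.

Using \eqref{eq:rho}, fix $n$ such that $\rho(z_n)\geq1$ and $t_n\geq r|z_n|$,
and set
\[
f=\rho-\tfrac14(t-t_n)^2,\qquad
K=\{(z,t)\in\Sigma:\ z\in P,\ t\geq r|z|\}.
\]
On $K$ we have $0\leq\rho\leq|z|\leq t/r$, so that
$f\leq t/r-\frac14(t-t_n)^2$. Hence $t$, and with it $|z|$, is bounded on the
closed set $K\cap\{f\geq1\}$. This set is compact because $\Sigma$ is proper,
and it contains $(z_n,t_n)$. Therefore $f$ attains its maximum over $K$ at some
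point $x_*=(z_*,t_*)$. At this point $\rho\geq f\geq1$, so $z_*$ is interior to
$P$.

Suppose that $t_*>r|z_*|$. Then $x_*$ is a local maximum of $f$ on $\Sigma$, so
the nonzero vector $\nabla f=\del_\rho-\frac12(t_*-t_n)\del_t$ is normal to
$\Sigma$ there. It is orthogonal to $e$, and hence $e$ is tangent to $\Sigma$.
Complete $e$ to an orthonormal basis $(e,v)$ of $T_{x_*}\Sigma$. By
\eqref{eq:hess} and \eqref{eq:lap}, at $x_*$,
\[
\Delta_\Sigma f=\Hess f(e,e)+\Hess f(v,v)
=\tanh\rho-\tfrac12\,dt(v)^2\geq\tanh1-\tfrac12>0 .
\]
This is impossible at a local maximum. Thus $t_*=r|z_*|$, as required.

(ii) The set $I=\{r\in[0,\infty):(q,r)\in\Gbound\Sigma\}$ is closed in
$[0,\infty)$. By \eqref{eq:conv} and (i), it contains $[0,r]$ whenever it
contains $r$. So $I$ is empty, a compact interval $[0,r_1]$, or $[0,\infty)$.
Take for $J$ the closure of $\{(q,r):r\in I\}$ in $W^+(q)$.
\end{proof}

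\subsection{An example}

The statement in \cite{KM} lists three possibilities for
$\Gbound\Sigma\cap W^\pm(q)$: the empty set, the pole alone, and a closed
interval containing $q$. A fourth must be allowed, because the pole lies in
every chamber on its side of the equator, and $\Sigma$ may reach it far away
from $q$. This does not affect the assertion about finite slopes, which is what
is proved and used in \cite{KM}. One of the surfaces described there, the
semi-infinite tall rectangle, exhibits the fourth case.

\begin{exem}\label{exem:pole}
Take a half-plane at $q$, and let $\Sigma$ be the graph of
$t=\varphi(\rho)=\log\coth(\rho/2)$ over $\{\rho>0\}$. Since
$\varphi'=-1/\sinh\rho$, we have
\[
\cosh\rho\;\frac{\varphi'}{\sqrt{1+\varphi'^2}}=-1 .
\]
Constancy of the left side is the minimal surface equation for a function of
$\rho$, so $\Sigma$ is minimal. As $\rho\to0$ we have $\varphi\to+\infty$, so
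$\Sigma$ is properly embedded and complete. Letting $\rho\to0$ with $\theta$
fixed also shows that $p^+\in\Gbound\Sigma$. On the other hand, if $z\to q$ then
$\rho\to\infty$ and $t\to0$. Hence
\[
\Gbound\Sigma\cap W^+(q)=\{q,p^+\}.
\]
\end{exem}

\section{Extensions: higher dimensions and bounded mean curvature}

Kloeckner and Mazzeo ask whether their theorem has analogues in other symmetric
spaces and in higher codimension. For $\HH^m\times\RR$ the proof above gives an
answer. With a different penalty it also allows some mean curvature. We keep the
same notation, with half-spaces in place of half-planes.

\begin{prop}\label{prop:ext}
Let $\Sigma$ be a properly immersed submanifold of $\HH^m\times\RR$, without
boundary and of dimension $k\geq2$. Assume that $|\vec H|\leq(k-1)\eta$ with
$0\leq\eta<1$, and put $\ell=\eta/\sqrt{1-\eta^2}$. If $\Sigma$ contains points
$(z_n,t_n)$ with $z_n\to q\in\del\HH^m$ and $t_n/|z_n|\to r_0\in(\ell,\infty]$,
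then $(q,r)\in\Gbound\Sigma$ for all $r\in[\ell,r_0]$.
\end{prop}

\begin{proof}
It suffices to treat $\ell<r<r_0$. The inequality $r>\ell$ means that
$\eta\sqrt{1+r^{-2}}<1$. We may therefore choose $\lambda>1/r$, and then
$A,R\geq1$, such that
\[
\delta:=(k-1)\bigl(\tanh R-\eta\sqrt{1+\lambda^2}\bigr)-\lambda/A>0 .
\]
The function $\psi(s)=\lambda(\sqrt{A^2+s^2}-A)$ is nonnegative, vanishes at
$0$, and satisfies $|\psi'|\leq\lambda$ and $0<\psi''\leq\lambda/A$.

Take $P$ and $K$ as before. Fix $n$ with $\rho(z_n)\geq R$ and
$t_n\geq r|z_n|$, and set $f=\rho-\psi(t-t_n)$. On $K$ we have
$f\leq t/r-\lambda(t-t_n-A)$, which tends to $-\infty$ as $t\to+\infty$. So $f$
again attains its maximum over $K$, at a point $x_*$ where $\rho\geq f\geq R$.

Suppose that $x_*$ is not on the cone $t=r|z|$. Then it is a local maximum of
$f$ on $\Sigma$, and $T_{x_*}\Sigma\subset(\nabla f)^\perp$. The space
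$E=\ker d\rho\cap\ker dt$ is a hyperplane of $(\nabla f)^\perp$, so
$T_{x_*}\Sigma$ has an orthonormal basis with at least $k-1$ vectors in $E$. Now
$\Hess\rho\,(u,u)=\tanh\rho\,|u_E|^2$, where $u_E$ is the orthogonal projection
of $u$ to $E$, and $|\nabla f|\leq\sqrt{1+\lambda^2}$. Thus \eqref{eq:lap} gives
$\Delta_\Sigma f\geq\delta>0$ at $x_*$, a contradiction. So $x_*$ is on the
cone, and we conclude by shrinking $P$ to $q$.
\end{proof}

For $\eta=0$, this extends Theorem~\ref{theo:main} to minimal submanifolds of
$\HH^m\times\RR$ of any dimension $k\geq2$. For surfaces of constant mean
curvature $H\in(0,\frac12)$ in $\HxR$, we have $\eta=2H$, and
$\ell=2H/\sqrt{1-4H^2}$ is the critical slope appearing in \cite{NT}. It cannot
be lowered, since the geodesic boundary of the rotational entire graph of mean
curvature $H$ is exactly the circle of slope $\ell$ \cite[Section~3]{NT}. We do
not address the question of \cite{KM} for symmetric spaces such as
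$\HH^2\times\HH^2$ or $\mathrm{SL}(3)/\mathrm{SO}(3)$.

\end{document}
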